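# Light subset spanners in minor-free graphs from edge density alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen-Addad, Filtser, Klein and Le proved that every set of terminals in a weighted $K_r$-minor-free graph has a $(1+\varepsilon)$-spanner whose weight is $O_r(\mathrm{poly}(1/\varepsilon))$ times that of a minimum Steiner tree. Their proof uses the Robertson–Seymour structure theorem and a hierarchical-clustering reduction from lightness to sparsity. We give a short proof that uses neither. The only structural fact we need is that $K_r$-minor-free graphs have linearly many edges. The resulting bound is polynomial in both $r$ and $1/\varepsilon$.

## 1. Introduction

Let $G$ be a connected graph with nonnegative edge weights $w$, and let $K\subseteq V(G)$ be a set of terminals. Write $\mathrm{OPT}$ for the minimum weight of a subtree of $G$ containing $K$. We assume $r\ge4$, which loses no generality.

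**Theorem.** *There is a deterministic polynomial-time algorithm that, given a $K_r$-minor-free graph $G$, terminals $K$ and $\varepsilon\in(0,1)$, finds a subgraph $H$ such that*

$$d_H(s,t)\le(1+\varepsilon)\,d_G(s,t)\qquad\text{for all } s,t\in K$$

*and*

$$w(H)=O\big(r^5\log^{5/2}r\cdot\varepsilon^{-4}\log(2/\varepsilon)\big)\cdot\mathrm{OPT}.$$

*The implied constant and the polynomial bounding the running time do not depend on $r$ or $\varepsilon$.*

This is Theorem 1 of Cohen-Addad, Filtser, Klein and Le [4], with an explicit bound on the *lightness* $w(H)/\mathrm{OPT}$. It is the result behind their efficient approximation scheme for subset TSP. Their second result, a low-treewidth embedding, is independent of it and is not treated here. That embedding was recently strengthened by Le [11].

### Previous work

Subset spanners of lightness $\mathrm{poly}(1/\varepsilon)$ were constructed by Klein [7] for planar graphs, and by Borradaile, Demaine and Tazari [1] for graphs of bounded genus. For minor-free graphs, Borradaile, Le and Wulff-Nilsen [2] settled the case $K=V(G)$. In that case Le and Solomon [12] determined the optimal lightness, $\tilde\Theta(r/\varepsilon+1/\varepsilon^2)$. For general $K$, Le [10] obtained lightness $O_r(\mathrm{poly}(1/\varepsilon)\log|K|)$, and [4] removed the logarithm.

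To my knowledge, the proof in [4] is the only previous proof of the theorem. It has two parts.

1. **One scale.** Distances up to $L$ among $k$ vertices can be approximately preserved with weight $O_r(kL\,\mathrm{poly}(1/\varepsilon))$. The proof uses the structure theorem, vortex-path separators and sparse covers. It treats in turn one vortex, unbounded diameter, several vortices, genus, apices and clique-sums.
2. **All scales.** A theorem of Le [10] converts this into a lightness bound. That theorem, like its sharper successor in [12], rests on a hierarchy of clusters and an intricate amortized analysis.

### What is new

We replace both parts by short arguments.

1. Lemma 2 proves the one-scale statement by a greedy process and two edge counts in minors. It uses no separators, covers or topology.
2. Lemma 3 handles the scales by local search on a Steiner tree. The cost of a scale is charged to the amount by which the tree gets shorter. It uses no clusters.

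Only two classical results are quoted.

* **Density.** There is an integer $c=O(r\sqrt{\log r})$ such that every simple $K_r$-minor-free graph $M$ has at most $c|V(M)|$ edges [8, 14]. Mader's elementary bound $c\le 2^r$ [13] already gives the theorem as stated in [4].
* **Steiner trees.** A subtree containing $K$ of weight at most $2\,\mathrm{OPT}$ can be found in polynomial time, from a minimum spanning tree of the terminal metric [9].

### Sources of ideas

Lemma 1 is Klein's bipartite spanner [7], extended to general graphs in [10]. We reprove it with the scan used for shallow-light trees [6]. Applying it to linearly many pairs of paths is the plan of [4], but our way of finding those pairs is different. The first step of Lemma 2 adapts the closure lemma of Drange et al. [5] from kernelization. The move in Lemma 3 is a variant of key-path exchange for Steiner trees [15]. Splitting the scales into $\log(1/\varepsilon)$ classes and paying from a decreasing potential follows [2, 3, 12].

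### Conventions

We write $d=d_G$. In Sections 2–5, $c\ge1$ is an integer such that

$$\text{every simple minor } M \text{ of } G \text{ has at most } c\,|V(M)| \text{ edges.}\tag{$*$}$$

A single vertex counts as a path. All constants in $O(\cdot)$ are absolute. Running time is discussed in Section 6.

## 2. Two shortest paths

**Lemma 1.** *Let $P,Q$ be shortest paths with $w(P),\,w(Q),\,d(P,Q)\le L$, and let $0<\varepsilon\le1$. There is a subgraph $H$ of weight $O(L/\varepsilon^2)$ such that $d_H(x,y)\le(1+\varepsilon)d(x,y)$ for all $x\in P$ and $y\in Q$.*

*Proof.* Put $\eta=\varepsilon/6$. We first build a *fan* from a single vertex $p$ to $Q$. Let $y_0\in Q$ be nearest to $p$, let $R=d(p,y_0)$, and buy a shortest $p$–$y_0$ path. Scan $Q$ from $y_0$, once in each direction. In a scan, let $y'$ be the last vertex to which a path was bought, initially $y_0$. On reaching $y$, buy a shortest $p$–$y$ path if

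$$d(p,y')+d(y',y)>(1+\eta)\,d(p,y).$$

The fan together with $Q$ preserves all distances from $p$ to $Q$ within a factor $1+\eta$.

The function $f(y)=d(p,y)-d(y_0,y)$ takes values in $[-R,R]$. Since $Q$ is a shortest path, each purchase satisfies

$$f(y')-f(y)=d(p,y')+d(y',y)-d(p,y)>\eta\, d(p,y).$$

So each scan costs at most $2R/\eta$, and the fan weighs at most $5R/\eta$.

Now choose vertices $p_1,p_2,\dots$ along $P$, writing $R_i=d(p_i,Q)\le 2L$. Let $p_1$ be the first vertex of $P$. Let $p_{i+1}$ be the first vertex after $p_i$ at distance more than $\eta R_i$ from it, if there is one. Then $\sum_iR_i\le L/\eta+2L$. Let $H$ consist of $P$, $Q$ and the fans from the $p_i$. Its weight is $O(L/\eta^2)$.

Given $x\in P$ and $y\in Q$, let $p_i$ be the last chosen vertex at or before $x$, and put $a=d(x,p_i)$. Then $a\le\eta R_i\le\eta\,(a+d(x,y))$, so $a\le2\eta\, d(x,y)$. Hence

$$d_H(x,y)\le a+(1+\eta)\big(a+d(x,y)\big)\le(1+6\eta)\,d(x,y).\qquad\blacksquare$$

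## 3. One scale

The error in Lemma 1 is multiplicative, so a shortest path may be cut into any number of pieces and each piece approximated separately. We choose the cuts so that linearly many applications of Lemma 1 serve all the pieces.

**Lemma 2.** *Let $S$ be a set of $k$ vertices, let $L>0$, and let $0<\varepsilon\le1$. There is a subgraph $H$ of weight $O(c^5kL/\varepsilon^2)$ such that $d_H(s,t)\le(1+\varepsilon)d(s,t)$ for all $s,t\in S$ with $d(s,t)\le L$.*

*Proof.* Fix a shortest $s$–$t$ path for each such pair, including $s=t$. A *segment* is a subpath of one of these paths, in either direction. Every segment is a shortest path of weight at most $L$.

We maintain disjoint connected vertex sets called *blocks*. Initially the blocks are the $k$ singletons of $S$. A vertex is *free* if it lies in no block, and a segment is free if all its vertices are. A free segment $P$ *sees* a block $B$ if some segment starts on $P$, ends in $B$, and is free apart from its last vertex.

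**Step 1: add blocks.** While some free segment $P$ sees $2c$ different blocks, choose one witnessing segment for each of these $2c$ blocks and drop its last vertex. The vertices of $P$ and of the $2c$ shortened segments form a new block.

The new block is connected, disjoint from the older blocks, and adjacent to $2c$ of them. After $j$ steps, contracting the blocks therefore gives a simple minor with $k+j$ vertices and at least $2cj$ edges. By $(*)$ we have $2cj\le c(k+j)$, that is, $j\le k$. So the process stops, and at that point:

* there are at most $2k$ blocks;
* each block is the union of at most $2c+1$ segments, which we call its *parts*;
* every free segment sees fewer than $2c$ blocks.

**Step 2: count linked pairs.** A *link* is a segment whose ends lie in two different blocks and whose internal vertices are free. The two blocks are then *linked*. Take a maximal family $\mathcal M$ of links that have pairwise disjoint interiors and join distinct pairs of blocks. The blocks and the links of $\mathcal M$ form a simple minor, so $|\mathcal M|\le2ck$ by $(*)$.

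Suppose $A$ and $B$ are linked, but not by a member of $\mathcal M$. By maximality, a link between them shares an internal vertex with some $M\in\mathcal M$. The interior of $M$ is then a free segment that sees both $A$ and $B$. It sees fewer than $2c$ blocks in all. So the number of linked pairs is at most

$$|\mathcal M|\left(1+\binom{2c-1}{2}\right)\le4c^3k .$$

**Step 3: build $H$.** For all blocks $A,B$ that are equal or linked, apply Lemma 1 to each part $P$ of $A$ and each part $Q$ of $B$ with $d(P,Q)\le L$. Let $H$ be the union of the results. There are at most $(4c^3k+2k)(2c+1)^2=O(c^5k)$ applications, which gives the weight bound.

Let $s,t\in S$ with $d(s,t)\le L$. Cut the fixed $s$–$t$ path at all its non-free vertices, which include $s$ and $t$. Each piece has free interior, so its ends $x,y$ lie in equal or linked blocks. Since $d(x,y)\le L$, we applied Lemma 1 to parts containing $x$ and $y$. Thus $d_H(x,y)\le(1+\varepsilon)d(x,y)$. Summing over the pieces proves the lemma. $\blacksquare$

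## 4. Paying for a scale by shortening a tree

In this section and the next, all edges have weight $1$, and $|X|$ denotes the number of edges of $X$.

Applying Lemma 2 to evenly spaced vertices of a Steiner tree would cost a multiple of the tree's weight at every scale. Instead we first shorten the tree. The shortened tree serves every relevant pair except near a few vertices, and only there do we need Lemma 2.

**Lemma 3.** *Let $T$ be a subtree of $G$, let $q\ge8$ and $\delta\ge1$ be integers, and put $L=q\delta$. There are a subtree $T'$ of $G$ with $|T'|\le|T|$ and a subgraph $H\supseteq T\cup T'$ such that:*

* **(a)** *$d_H(v,T')\le3L$ for every $v\in T$;*
* **(b)** *$d_H(u,v)\le d(u,v)+9\delta$ for all $u,v\in T$ with $d(u,v)\le L/2$;*
* **(c)** *$H$ has $O(c^5q^4)\cdot(|T|-|T'|)$ edges outside $T$.*

*Proof.* **Step 1: prune.** Root $T$ anywhere. Let $T^-$ be the subtree formed by the root and all vertices that have a descendant $\delta$ levels below them. Every vertex of $T$ is within distance $\delta$ of $T^-$ in $T$. If $T^-$ is a single vertex, then $T$ has diameter at most $2\delta$, and $T'=H=T$ works.

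Otherwise let $\lambda\ge1$ be the number of non-root leaves of $T^-$. Below each of them lies a path of $\delta$ pruned edges, and these paths are disjoint. Hence $|T^-|\le|T|-\lambda\delta$. Also, $T^-$ has at most $\lambda+1$ leaves, so it has at most $2\lambda$ vertices of degree other than $2$. Call these vertices *pins*.

**Step 2: exchange.** Start with the tree $T^-$. An *arc* is a path in the current tree that has between $1$ and $4L$ edges and no pin as an internal vertex. Deleting the edges and internal vertices of an arc $A$ leaves two subtrees. If their distance in $G$ is at most $|A|-\delta$, we may perform an *exchange*: replace $A$ by a shortest path between the two subtrees, and declare the ends of $A$ and of the new path to be pins.

The new path meets the two subtrees only at its ends, so the result is again a tree. Pins never leave the tree, and every non-pin vertex of the tree has degree $2$.

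Perform exchanges until none is possible. Let $m$ be their number, let $T'$ be the final tree, and put $\Delta=|T|-|T'|$. Each exchange saves at least $\delta$ edges, so

$$\lambda+m\le\Delta/\delta.\tag{1}$$

There are at most $2\lambda+4m$ pins. Let $F$ be the union of $T$ and all inserted paths. It contains $T'$ and all deleted arcs. A vertex of $T^-$ outside $T'$ lies on a deleted arc, and both ends of that arc are pins. Therefore

$$\text{every vertex of } T^- \text{ outside } T' \text{ is within distance } 2L \text{ of a pin in } F.\tag{2}$$

As $\delta+2L\le 3L$, this gives (a) for any $H\supseteq F$.

**Step 3: far from the pins, the tree suffices.** Call a vertex *remote* if it lies in $T'$ and its distance in $T'$ from every pin exceeds $4L$. We claim that

$$u \text{ remote},\quad v\in T',\quad d(u,v)\le3L\quad\Longrightarrow\quad d_{T'}(u,v)<d(u,v)+\delta.\tag{3}$$

If not, the first $d(u,v)+\delta\le4L$ edges of the $u$–$v$ path in $T'$ form an arc $A$. Deleting $A$ separates $u$ from $v$, and $d(u,v)=|A|-\delta$. So another exchange would be possible, a contradiction.

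By (3), no pin is within distance $3L$ in $G$ of a remote vertex $u$, since it would then be within distance $4L$ of $u$ in $T'$. By (2), every $v\in T^-$ with $d(u,v)\le L$ therefore lies in $T'$. Applying (3) again,

$$u \text{ remote},\quad v\in T^-,\quad d(u,v)\le L\quad\Longrightarrow\quad d_F(u,v)<d(u,v)+\delta.\tag{4}$$

**Step 4: near the pins, use Lemma 2.** The pins cut $T'$ into fewer than $2\lambda+4m$ paths. A non-remote vertex of $T^-$ lies on the first or last $4L$ edges of one of these paths, or on one of the $m$ deleted arcs. By (1), the non-remote vertices of $T^-$ are thus covered by at most $4\lambda+9m\le9\Delta/\delta$ paths of $F$, each of length at most $4L$.

Let $S$ consist of every $\delta$-th vertex of each covering path, starting from one end. Then $S$ has $O(q\Delta/\delta)$ vertices, and every non-remote vertex of $T^-$ is within distance $\delta$ of $S$ in $F$.

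Let $H$ be the union of $F$ and the subgraph given by Lemma 2 for $S$, $L$ and $\varepsilon=1/q$. The number of its edges outside $T$ is at most

$$4Lm+O\big(c^5\cdot(q\Delta/\delta)\cdot L\cdot q^2\big)=O(c^5q^4\Delta).$$

This proves (c).

For (b), let $u,v\in T$ with $d(u,v)\le L/2$. Move each of them by at most $\delta$ in $T$ to reach $T^-$. If neither of the resulting vertices is remote, move each by at most another $\delta$ in $F$ to reach $S$. Call the final vertices $u',v'$. Then $d(u',v')\le d(u,v)+4\delta\le L$.

If one of the vertices reached in $T^-$ was remote, (4) gives $d_H(u',v')\le d(u',v')+\delta$. Otherwise $u',v'\in S$, and Lemma 2 gives the same bound because $L/q=\delta$. Hence

$$d_H(u,v)\le4\delta+d(u',v')+\delta\le d(u,v)+9\delta.\qquad\blacksquare$$

## 5. All scales

**Lemma 4.** *Let $G$ have unit weights, let $T$ be a subtree, and let $q\ge32$ be a power of two. There is a subgraph $H$ with $|H|=O(c^5q^4\log q)\,|T|$ such that $d_H(s,t)\le(1+200/q)\,d(s,t)$ for all $s,t\in T$ with $d(s,t)\ge q$.*

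*Proof.* Set $T_1=T_2=T_4=\dots=T_{q/2}=T$. For each power of two $\delta$ with $1\le\delta\le|T|$, in increasing order, apply Lemma 3 to $T_\delta$ with parameters $q$ and $\delta$. Call the resulting tree $T_{q\delta}$ and the resulting subgraph $H_\delta$. Let $H=T\cup\bigcup_\delta H_\delta$.

*Weight.* Each $T_\delta$ equals $T$ or lies in an earlier subgraph $H_{\delta/q}$. So by (c),

$$|H|\le|T|+O(c^5q^4)\sum_\delta\big(|T_\delta|-|T_{q\delta}|\big).$$

The sum splits into at most $\log_2q$ telescoping sums, each at most $|T|$.

*Stretch.* Every vertex of $T$ is within distance $4\delta$ of $T_\delta$ in $H$. This is trivial for $\delta<q$. For $\delta\ge q$, induction and (a) bound the distance by $4\delta/q+3\delta\le4\delta$.

Let $s,t\in T$ with $\ell=d(s,t)\ge q$. Choose the power of two $\delta$ with $4\ell/q\le\delta<8\ell/q$. It satisfies $1\le\delta\le\ell\le|T|$. Take $u,v\in T_\delta$ within distance $4\delta$ of $s,t$, respectively, in $H$. Then

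$$d(u,v)\le\ell+8\delta\le q\delta/4+8\delta\le q\delta/2,$$

so (b) applies. It gives

$$d_H(s,t)\le8\delta+(\ell+8\delta)+9\delta=\ell+25\delta\le(1+200/q)\,\ell.\qquad\blacksquare$$

## 6. Proof of the theorem

It remains to round the weights. Let $n=|V(G)|$. Compute a tree containing $K$ of weight $W\le2\,\mathrm{OPT}$. If $W=0$, return this tree. If $\varepsilon\le1/n$, return the union of one shortest path per pair of terminals, which has weight at most $n^2\,\mathrm{OPT}\le\varepsilon^{-2}\,\mathrm{OPT}$.

Otherwise let $q$ be the least power of two with $q\ge202/\varepsilon$, and put $\mu=W/(qn^3)$. Delete all edges heavier than $W$ and keep the component containing $K$. This affects neither the tree nor any distance between terminals. Replace each remaining edge $e$ by a path of $\lfloor w(e)/\mu\rfloor+1$ unit edges, and call the result $G'$.

Subdividing edges creates no $K_r$ minor for $r\ge4$. So $G'$ satisfies $(*)$ with $c=O(r\sqrt{\log r})$. The tree becomes a subtree $T$ of $G'$ with $\mu|T|\le W+n\mu\le2W$. For all terminals $s,t$,

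$$d_G(s,t)\le\mu\,d_{G'}(s,t)\le d_G(s,t)+n\mu.\tag{5}$$

Apply Lemma 4 to $G'$, $T$ and $q$ to obtain $H'$. The output $H$ consists of

* every edge of $G$ whose whole replacement path lies in $H'$, and
* a shortest path for each pair of terminals at distance less than $W/n^2$.

**Weight.** We have $w(H)\le\mu|H'|+W=O(c^5q^4\log q)\,W$. Since $q=O(1/\varepsilon)$, this is the claimed bound.

**Stretch.** Terminal distances below $W/n^2$ are preserved exactly. Suppose $d_G(s,t)\ge W/n^2$. Then $n\mu\le d_G(s,t)/q$, and (5) gives $d_{G'}(s,t)\ge qn\ge q$. A simple $s$–$t$ path in $H'$ consists of whole replacement paths. So Lemma 4 and (5) give

$$d_H(s,t)\le\mu\,d_{H'}(s,t)\le\Big(1+\frac{200}q\Big)\Big(1+\frac1q\Big)d_G(s,t)\le\Big(1+\frac{202}q\Big)d_G(s,t)\le(1+\varepsilon)\,d_G(s,t).$$

**Running time.** Since $q=O(n)$, the graph $G'$ has size polynomial in $n$, and there are $O(\log n)$ scales. In Lemma 3 each exchange shortens the tree, and the candidate arcs can be enumerated by their ends. In Lemma 2 there are polynomially many segments, so each new block can be found by enumeration. Lemma 1 consists of shortest-path computations and scans.

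The algorithm need not know $r$. For any positive integer in place of $c$, the construction in Lemma 2 runs in polynomial time, because each step uses up a free vertex. It also has the stated stretch, because $(*)$ is needed only for the weight. So in Lemma 2 we may try every $c\le|V(G')|$ and keep the lightest result. $\blacksquare$
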